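# The sharp gradient condition for global regularity of pseudodifferential operators of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asensio proved that every quantization of a global symbol $p$ of infinite order is $\omega$-regular if $p$ satisfies a lower bound and all quotients $\partial^\alpha p/p$ obey ultradifferentiable estimates with decay $\langle z\rangle^{-\rho|\alpha|}$. We replace these estimates by one condition on the gradient, with logarithmic decay. In dimension $d\ge2$ it is $|\nabla p|/|p|=o((\log\omega)^{-1+1/d})$. In dimension one the rate is $(\log\log\omega/\log\omega)^{1/2}$. Both rates are optimal. We also prove the Fredholm property, and the invariance of hypoellipticity under change of quantization without restriction on the orders.

## 1. Introduction

### Setting

Put $n=2d$ and $z=(x,\xi)\in\mathbb R^n$. A *weight* is a continuous nondecreasing function $\omega$ on $[0,\infty)$, zero on $[0,1]$, such that
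$$\omega(2t)\le L(\omega(t)+1),\qquad \int_1^\infty\frac{\omega(t)}{t^2}dt<\infty,\qquad \log t=o(\omega(t)),$$
and $\varphi(s)=\omega(e^s)$ is convex [BMT]. Functions of $t\ge0$ are extended radially. Let
$$\Lambda_\nu(k)=\sup_{t\ge1}t^ke^{-\nu\omega(t)}=e^{\nu\varphi^*(k/\nu)}.$$
The space $\mathcal S_\omega$ consists of the functions with $|\partial^\alpha u|\le C_\nu\Lambda_\nu(|\alpha|)e^{-\nu\omega}$ for all $\nu>0$ and all $\alpha$. The symbol class $\mathrm{GS}^{m,\omega}_\rho$, $0<\rho\le1$, of [AJ, A] is defined by
$$|\partial^\alpha p(z)|\le C_\nu\langle z\rangle^{-\rho|\alpha|}\Lambda_\nu(|\alpha|)^\rho e^{m\omega(z)}\qquad\text{for all }\nu,\alpha .$$
For $\tau\in\mathbb R$ let
$$\mathrm{Op}_\tau(p)u(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}p((1-\tau)x+\tau y,\xi)u(y)\,dy\,d\xi .$$
An operator $P$ is *$\omega$-regular* if $u\in\mathcal S'_\omega$ and $Pu\in\mathcal S_\omega$ imply $u\in\mathcal S_\omega$.

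### Previous results

**Theorem** (Asensio [A, Theorem 5.4, Corollary 5.5]). *Suppose that $\omega(t^{1/\rho})=o(\sigma(t))$ for a subadditive weight $\sigma$. Let $p\in\mathrm{GS}^{m,\omega}_\rho$ satisfy, for some $m',C,\nu>0$, all $\alpha,\beta$ and large $|z|$,*
$$|p(z)|\ge e^{-m'\omega(z)},\tag{L}$$
$$|\partial_x^\alpha\partial_\xi^\beta p(z)|\le C^{|\alpha+\beta|}\Lambda^\sigma_\nu(|\alpha|)\Lambda_\nu^\sigma(|\beta|)\langle z\rangle^{-\rho|\alpha+\beta|}|p(z)|,\tag{H}$$
*where $\Lambda^\sigma$ is formed with $\sigma$. Then every $\mathrm{Op}_\tau(p)$ has a left parametrix and is $\omega$-regular.*

Asensio also proves that his hypoelliptic class $\mathrm{HGS}^{m,m_0;\omega}_\rho$ is stable under change of quantization, provided that $m_0=m$ and the symbol belongs to a smaller "mixed" class [A, Theorem 6.8].

For classes defined by weight sequences, the regularity theorem is due to Cappiello, Pilipović and Prangoski [CPP]. Fredholm theory for elliptic symbols in those classes is due to Pilipović, Prangoski and Vindas [PPV]. Asensio's parametrix is applied to wave front sets in [ABJO]. These are the best results of this kind that I know. They require estimates of type (H), for derivatives of all orders and with power decay.

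### New results

We assume throughout that
$$\omega(t)=O(t/\log t).\tag{1.1}$$
This follows from Asensio's assumption on $\sigma$. Indeed, subadditivity gives $\sigma(t)/t\le2\sigma(s)/s$ for $s\le t$, and hence $\sigma(t)(\log t)/t\le2\int_1^\infty\sigma(s)s^{-2}ds$.

Let $\mathcal A$ be the class of entire functions $a$ on $\mathbb C^n$ with $|a(z+iy)|\le Ce^{C\omega(z)+C|y|}$ for some $C$. Put
$$\mathcal B_\omega=\mathcal A+\mathcal S_\omega(\mathbb R^n).$$
By Lemma 1 below, **$\mathcal B_\omega$ contains $\mathrm{GS}^{m,\omega}_\rho$ for all $m$ and $\rho$.** Define
$$\ell(t)=\log(e^e+\omega(t)),\qquad \eta(t)=\vartheta_d(\ell(t)),\qquad \vartheta_d(h)=\begin{cases}(\log h/h)^{1/2},&d=1,\\ h^{-1+1/d},&d\ge2.\end{cases}$$

**Theorem A.** *There is $c_*=c_*(d,\tau)>0$ with the following property. Let $p\in\mathcal B_\omega$ satisfy (L) and*
$$\limsup_{|z|\to\infty}\frac{|\nabla p(z)|}{\eta(z)|p(z)|}<c_*.\tag{G}$$
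*Then $P=\mathrm{Op}_\tau(p)$ is $\omega$-regular. There is an operator $Q$, continuous on $\mathcal S_\omega$ and $\mathcal S_\omega'$, such that $QP-I$ and $PQ-I$ have finite rank and map $\mathcal S'_\omega$ into $\mathcal S_\omega$.*

*In particular, (L) and $\nabla p=o(\eta|p|)$ give these conclusions for every $\tau$.*

**Theorem B.** *Let $d\ge1$, and suppose that $\omega(t)\ge(\log t)^{1+\delta_0}$ for some $\delta_0>0$ and large $t$. There are $m$ and a symbol $p\in\bigcap_{0<\rho\le1}\mathrm{GS}^{m,\omega}_\rho$ with*
$$p\ge e^{-1-\omega},\qquad|\nabla p|\le C\eta\,p,$$
*whose Weyl quantization $\mathrm{Op}_{1/2}(p)$ is not $\omega$-regular.*

For these weights, which include all Gevrey weights $t^a$, condition (G) is therefore optimal for the Weyl quantization up to the value of $c_*$. In particular, $\nabla p/p\to0$ is not sufficient.

**Theorem C.** *Let $\tau,\tau'\in\mathbb R$ and $p\in\mathcal B_\omega$.*

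1. *There is a unique $p'\in\mathcal B_\omega$ with $\mathrm{Op}_{\tau'}(p')=\mathrm{Op}_\tau(p)$.*
2. *Let $\varepsilon(t)>0$ be nonincreasing, with $\varepsilon(t)\le C\varepsilon(2t)$ and $\varepsilon=O(1/\ell)$. If $p$ satisfies (L) and $\nabla p=O(\varepsilon|p|)$ at infinity, then $p'/p=1+O(\varepsilon)$, and $\partial^\alpha p'=O(\varepsilon|p'|)$ for all $\alpha\ne0$.*
3. *If $p\in\mathrm{HGS}^{m,m_0;\omega}_\rho$, with any $m_0\le m$, then $p'\in\mathrm{HGS}^{m,m_0;\omega}_\rho+\mathcal S_\omega$.*

Theorems A and B are the main results. The case $|\alpha+\beta|=1$ of (H) already implies (G). Section 7 gives a symbol covered by Theorem A that fails this case of (H) for every $\rho>0$. Theorem A also needs no relation between $\omega$ and $\rho$, whereas Asensio's theorem needs $a<\rho$ when $\omega(t)\asymp t^a$. We do not claim that $Q$ has a symbol in a class $\mathrm{GS}$, and we do not treat Roumieu classes.

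The proofs use three known ideas:

- almost diagonalization by Gabor wave packets [G];
- exponentially weighted estimates in phase space [M];
- the logarithmic phenomena of polynomial approximation with weight $e^{-|x|}$, surveyed in [Lu]. The generating function in Section 6 is of Meixner–Pollaczek type; compare [BK].

## 2. Preliminaries

We use $\omega(z+w)\le L(\omega(z)+\omega(w)+1)$ and $\omega(t)=o(t)$ freely. We also use the standard inequalities [A, Section 2]
$$\Lambda_\nu(j)\Lambda_\nu(k)\le\Lambda_\nu(j+k),\quad \Lambda_{2\nu}(j+k)\le\Lambda_\nu(j)\Lambda_\nu(k),\quad A^kk!\le C_{A,\nu}\Lambda_\nu(k).\tag{2.1}$$
The function $\eta$ is nonincreasing, $\ell(t)\le C\log(2+t)$ and $\eta\ell\to\infty$. Both $\ell(2t)/\ell(t)$ and $\eta(2t)/\eta(t)$ tend to $1$.

Let $g(t)=\pi^{-d/4}e^{-|t|^2/2}$ and $g_z(t)=e^{i\xi\cdot t}g(t-x)$. Put
$$Vu(z)=\langle u,g_z\rangle,\qquad\|u\|_{(\lambda)}=\sup_z e^{\lambda\omega(z)}|Vu(z)|.$$
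These norms define the topology of $\mathcal S_\omega$ [BJO1, Section 2]. Each seminorm of $g_z$ is $O(e^{\mu\omega(z)})$ for some $\mu$. Hence every $u\in\mathcal S'_\omega$ has $\|u\|_{(-\mu)}<\infty$ for some $\mu$, and $u=(2\pi)^{-d}\int Vu(w)g_w\,dw$ weakly. It belongs to $\mathcal S_\omega$ exactly when all the norms are finite.

Bounded sequences in $\mathcal S_\omega$ have convergent subsequences, since weak convergence in $L^2$ implies locally uniform convergence of $Vu_j$.

We have $\langle\mathrm{Op}_\tau(p)u,v\rangle=\int p\,W_\tau(u,v)$, where
$$W_\tau(u,v)(x,\xi)=(2\pi)^{-d}\int e^{iy\cdot\xi}u(x-(1-\tau)y)\overline{v(x+\tau y)}\,dy .$$
Symbol and kernel are related by a linear change of variables and a partial Fourier transform. So the symbol is unique, and it lies in $\mathcal S_\omega$ exactly when the kernel does. In that case the operator maps $\mathcal S'_\omega$ continuously into $\mathcal S_\omega$.

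**The Gabor matrix.** For $z=(x_1,\xi_1)$ and $w=(x_2,\xi_2)$ put
$$X=((1-\tau)x_1+\tau x_2,\ \tau\xi_1+(1-\tau)\xi_2),\qquad\zeta=(\xi_1-\xi_2,\ x_2-x_1).$$
The map $(z,w)\mapsto(X,\zeta)$ preserves Lebesgue measure. Also $|\zeta|=|z-w|$ and $|X-z|\le\kappa|\zeta|$, where $\kappa=\max(|\tau|,|1-\tau|)$. Replacing $y$ by $y+x_1-x_2$ in $W_\tau(g_w,g_z)$ gives
$$K(z,w):=\langle\mathrm{Op}_\tau(a)g_w,g_z\rangle=e^{i\phi(z,w)}\int a(X+Z)\Phi(Z)e^{-iZ\cdot\zeta}dZ.\tag{2.2}$$
Here $\phi$ is real and independent of $a$, and $\Phi=W_\tau(g,g)$ is a complex Gaussian. For some $b>0$ it satisfies $|\Phi(Z+iY)|+|\nabla\Phi(Z+iY)|\le Ce^{-b|Z|^2}$ when $|Y|\le1$.

For $a\in\mathcal A$, shifting the contour by $-i\zeta/|\zeta|$ gives
$$|K(z,w)|\le Ce^{C\omega(z)-|z-w|/2}.\tag{2.3}$$
Moreover,
$$V(\mathrm{Op}_\tau(a)u)(z)=(2\pi)^{-d}\int K(z,w)Vu(w)\,dw.\tag{2.4}$$
Thus operators with symbols in $\mathcal B_\omega$ are continuous on $\mathcal S_\omega$. Since $\mathrm{Op}_\tau(p)^*=\mathrm{Op}_{1-\tau}(\bar p)$, they extend continuously to $\mathcal S'_\omega$, where (2.4) remains valid.

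## 3. Symbols as entire functions

**Lemma 1.** $\mathrm{GS}^{m,\omega}_\rho\subset\mathcal B_\omega$.

*Proof.* Choose a compactly supported $\chi\in\mathcal S_\omega(\mathbb R^n)$ equal to $1$ on the unit ball, and let $k=\mathcal F^{-1}\chi$. The Paley–Wiener theorem [BMT, Proposition 3.4] gives $|k(z+iy)|\le C_\lambda e^{-\lambda\omega(z)+C|y|}$ for all $\lambda$. Hence $k*p\in\mathcal A$. We show that $p-k*p\in\mathcal S_\omega$.

Fix $\nu$ and let $f=\partial^\alpha p/\Lambda_\nu(|\alpha|)$. By (2.1), uniformly in $\alpha$,
$$|\partial^\beta f(z)|\le C_\nu\langle z\rangle^{-\rho|\beta|}\Lambda_\nu(|\beta|)^\rho e^{m\omega(z)}.$$
It suffices to prove $|f-k*f|\le C_\nu e^{-(c\nu-C)\omega}$ with $c,C>0$ independent of $\nu$. This is clear on bounded sets.

Let $R=|z|$ be large and $n+1\le N\le R$. Take an Ehrenpreis cutoff $\theta$ [H, Theorem 1.4.2], equal to $1$ on the ball $\mathbb B(z,R/4)$, supported in $\mathbb B(z,R/2)$, and with $|\partial^\beta\theta|\le(CN/R)^{|\beta|}$ for $|\beta|\le N$. For $j\le N$,
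$$(N/R)^j\le(N/R)^{\rho j}\le C_\nu e^NR^{-\rho j}\Lambda_\nu(j)^\rho.$$
Leibniz' rule, (2.1) and $N$ integrations by parts give a constant $A=A(n,\rho)\ge1$ such that
$$|\theta f-k*(\theta f)|\le C\int_{|\zeta|\ge1}|\widehat{\theta f}|\le C_\nu R^ne^{C\omega(R)}\big((A/R)^N\Lambda_\nu(N)\big)^\rho .$$

Put $t=R/A$, $y=\nu\varphi'_+(\log t)$ and $N=\lfloor y\rfloor$. Then $N\to\infty$ and $N\le\nu\omega(et)=o(R)$, so this choice is allowed for large $R$. By convexity,
$$\Lambda_\nu(N)\le\Lambda_\nu(y)=t^ye^{-\nu\omega(t)}\le t^{N+1}e^{-\nu\omega(t)}.$$
The preceding bound is thus at most $C_\nu R^{n+1}e^{C\omega(R)-\rho\nu\omega(R/A)}$, as required. The remaining term $k*((1-\theta)f)(z)$ involves $k(w)$ only for $|w|\ge R/4$. It is therefore $O(e^{-\lambda\omega(R)})$ for every $\lambda$. ∎

The next lemma is the source of the logarithm $\ell$.

**Lemma 2.** *Let $F\in\mathcal A$, $m\ge0$ and $0<\theta\le1/2$. There is $C$ with the following property. Suppose that $0<\epsilon\le1$, $M\ge e^{-m(1+\omega(z))}$, and $|F(z+w)|\le Me^{\epsilon|w|}$ for real $w$ with $|w|\le\theta|z|$. Then, for all $w,y\in\mathbb R^n$,*
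$$|F(z+w+iy)|\le M\exp\big(\epsilon\ell(z)\max(1,|y|)+C(1+|w|+|y|)\big).$$

*Proof.* Treating $|w|\le\theta|z|$ and $|w|>\theta|z|$ separately, we get for all real $w$
$$\log^+|F(z+w)/M|\le\min(\epsilon|w|,A)+C\omega(w)+C,\qquad A=C(1+\omega(z)).$$
Let $Y=|y|>0$ and $G(\lambda)=F(z+w+\lambda y/Y)/M$. This entire function has exponential type at most $C$. For real $t$,
$$\log^+|G(t)|\le\min(\epsilon|t|,A)+C\omega(t)+C(1+|w|).$$
The Poisson inequality for functions of exponential type [K, Section III.E] states that
$$\log|G(iY)|\le CY+\frac1\pi\int_{\mathbb R}\frac{Y\log^+|G(t)|}{Y^2+t^2}dt .$$
The term $\omega(t)$ contributes at most $CY\int_1^\infty\omega(t)t^{-2}dt$. The minimum contributes at most
$$\max(1,Y)\int_0^\infty\frac{\min(\epsilon s,A)}{1+s^2}ds\le\max(1,Y)\big(\epsilon\log(1+A)+1\big),$$
as one sees by splitting at $s=A$. Finally, $\log(1+A)\le\ell(z)+C$. ∎

## 4. Proof of Theorem A

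**Proposition 3.** *There is $c_*=c_*(d,\tau)>0$ with the following property. Let $a\in\mathcal A$, $m,\lambda,\mu\ge0$ and $0<\theta\le1/2$. Suppose that $R=|z_0|$ is large enough in terms of these data, and that*
$$|a|\ge e^{-m\omega},\qquad|\nabla a|\le c_*\eta|a|\qquad\text{on }\mathbb B=\mathbb B(z_0,\theta R).$$
*Then, for all $u\in\mathcal S_\omega'$ and with $C$ independent of $\lambda,\mu,z_0,u$,*
$$|Vu(z_0)|\le e^{C\omega(R)}\sup_{\mathbb B}|V(\mathrm{Op}_\tau(a)u)|+e^{-\lambda\omega(R)}\|u\|_{(-\mu)}.$$

*Proof.* Put $\epsilon=2c_*\eta(R)$ and $B=\epsilon\ell(R)$. As $R\to\infty$, we have $\epsilon\to0$ and $B\to\infty$. By (1.1), $\epsilon R/\omega(R)\ge cB$, so
$$\omega(R)=o(\epsilon R).\tag{4.1}$$
For large $R$ we have $|\nabla a|\le\epsilon|a|$ on $\mathbb B$. Hence
$$|a(z')/a(z)-1|\le e^{\epsilon|z-z'|}-1\qquad(z,z'\in\mathbb B).\tag{4.2}$$

Let $\delta=\theta/(2+4\kappa)$ and $\Omega=\mathbb B(z_0,\delta R)$. If $z,w\in\Omega$, then $X\in\mathbb B(z_0,\theta R/2)$. Applying (2.4) to the symbols $a$ and $1$ gives, for $z\in\Omega$,
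$$Vu(z)=\frac{V(\mathrm{Op}_\tau(a)u)(z)}{a(z)}-(2\pi)^{-d}\int E(z,w)Vu(w)\,dw,\tag{4.3}$$
where $E(z,w)=K(z,w)/a(z)-\langle g_w,g_z\rangle$.

*Step 1. The kernel $|E(z,w)|e^{\epsilon|z-w|}$ defines an operator of norm at most $1/2$ on $L^2(\Omega)$.*

In this step $C_*$ denotes constants depending only on $d$ and $\tau$. For $X\in\mathbb B(z_0,\theta R/2)$ put
$$h_X(Z)=\Big(\frac{a(X+Z)}{a(X)}-1\Big)\Phi(Z),\qquad H(X,\zeta)=\widehat{h_X}(\zeta).$$
By (2.2), (4.2) and $|\langle g_w,g_z\rangle|=e^{-|\zeta|^2/4}$, we have on $\Omega\times\Omega$
$$|E(z,w)|e^{\epsilon|\zeta|}\le e^{(\kappa+1)\epsilon|\zeta|}\Big(|H(X,\zeta)|+\kappa\epsilon|\zeta|e^{-|\zeta|^2/4}\Big).\tag{4.4}$$
The second term has operator norm $O(\epsilon)$ by Schur's test.

We need two bounds on $H$. First,
$$|h_X(Z)|+|\nabla h_X(Z)|\le C_*\epsilon e^{-b|Z|^2/2}.$$
For $|Z|<\theta R/2$ this follows from (4.2) and $|\nabla a|\le\epsilon|a|$. For larger $|Z|$ the left side is at most $Ce^{C\omega(Z)-b|Z|^2}$. This is enough for large $R$, because $\epsilon\ge1/R$. By Plancherel's theorem,
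$$\int(1+|\zeta|)^2|H(X,\zeta)|^2d\zeta\le C_*\epsilon^2.\tag{4.5}$$
Second, apply Lemma 2 at $X$, with $M=|a(X)|$ and with $\theta/3$ in place of $\theta$. Shifting the contour by $-i\zeta/|\zeta|$ gives
$$|H(X,\zeta)|\le Ce^{2B-|\zeta|}.\tag{4.6}$$

On $|\zeta|\ge8B$, the first term of (4.4) is at most $Ce^{-|\zeta|/2}$ by (4.6). The norm of this part tends to zero by Schur's test.

For the remaining part, let $T_j$, $j\ge0$, be the operator on $L^2(\Omega)$ with kernel
$$|H(X,\zeta)|\,\mathbf 1_{\{2^j\le1+|\zeta|<2^{j+1}\}}.$$
Partition $\mathbb R^n$ into cubes $\square$ of side $2^j$. The function $\mathbf 1_\square T_jf$ depends only on the values of $f$ on the fivefold dilate of $\square$, and these dilates have bounded overlap. Therefore
$$\|T_j\|\le C_*\sup_\square\|\mathbf 1_\square T_j\|_{\mathrm{HS}}.$$
Compute the Hilbert–Schmidt norm in the variables $(X,\zeta)$. The point $X$ ranges over a set of volume at most $C_*2^{2dj}$. So (4.5) gives $\|T_j\|\le C_*\epsilon2^{j(d-1)}$.

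The part $|\zeta|<8B$ of the first term of (4.4) thus has norm at most
$$C_*\epsilon\,e^{C_*\epsilon B}\sum_{1\le2^j\le9B}2^{j(d-1)}.\tag{4.7}$$

- If $d\ge2$, then $\epsilon B\le\epsilon B^{d-1}=(2c_*)^d$. So (4.7) is at most $1/4$ when $c_*$ is small.
- If $d=1$, then $\epsilon B=4c_*^2\log\ell$, where $\ell=\ell(R)$. So (4.7) is $O(\ell^{4C_*c_*^2-1/2}(\log\ell)^{3/2})$. This tends to zero when $c_*$ is small.

This proves Step 1.

*Step 2. Absorption.* We may assume $\|u\|_{(-\mu)}=1$. Call a quantity *negligible* if it is $O(e^{-c\epsilon R})$ for some $c>0$. Put
$$I=\|e^{-\epsilon|z-z_0|}Vu\|_{L^2(\Omega)}<\infty,\qquad\Omega'=\mathbb B(z_0,\delta R/2).$$
By (4.1), the contribution of $\Omega\setminus\Omega'$ to $I$ is negligible. For $z\in\Omega'$, the part $w\notin\Omega$ of the integral in (4.3) is negligible by (2.3) and the lower bound for $a$. Since $e^{-\epsilon|z-z_0|}\le e^{\epsilon|z-w|}e^{-\epsilon|w-z_0|}$, Step 1 gives
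$$I\le e^{C\omega(R)}\sup_{\mathbb B}|V(\mathrm{Op}_\tau(a)u)|+\tfrac12I+\text{negligible}.$$
Also,
$$|Vu(z_0)|\le\int e^{-|w-z_0|^2/4}|Vu(w)|\,dw\le CI+\text{negligible}.$$
By (4.1), negligible quantities are at most $e^{-\lambda\omega(R)}$ for large $R$. ∎

*Proof of Theorem A.* Choose $c_*$ so that Proposition 3 holds for both $\tau$ and $1-\tau$. Write $p=a+s$ with $a\in\mathcal A$ and $s\in\mathcal S_\omega$. Since $s$ and $\nabla s$ are $O(e^{-\lambda\omega})$ for every $\lambda$, the function $a$ also satisfies (L) and (G).

Apply Proposition 3 at every large $z_0$. For all $\lambda,\mu\ge0$ we obtain $\lambda'$ and $C$ such that
$$\|u\|_{(\lambda)}\le C\big(\|Pu\|_{(\lambda')}+\|u\|_{(-\mu)}\big),\qquad u\in\mathcal S'_\omega.\tag{4.8}$$
This proves that $P$ is $\omega$-regular.

Since $\|u\|_{(0)}\le\|u\|_{L^2}$, (4.8) also gives a compactness statement. If $(u_j)$ is bounded in $L^2$ and $(Pu_j)$ is bounded in $\mathcal S_\omega$, then a subsequence of $(u_j)$ converges in $\mathcal S_\omega$. In particular, $N=\ker P\subset\mathcal S_\omega$ has finite dimension.

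Suppose that $u_j\in\mathcal S_\omega\cap N^\perp$ and $Pu_j$ converges in $\mathcal S_\omega$. Then $(u_j)$ is bounded in $L^2$. Otherwise a normalized subsequence would converge to a unit vector in $N\cap N^\perp$. It follows that $P\mathcal S_\omega$ is closed.

The same arguments apply to $P^*$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $\ker P$ and $\ker P^*$. By the Hahn–Banach theorem, $P\mathcal S_\omega=(I-\Pi')\mathcal S_\omega$. The open mapping theorem gives a continuous $Q$ on $\mathcal S_\omega$ with
$$QP=I-\Pi,\qquad PQ=I-\Pi',\qquad\Pi Q=0.$$
If $Q'$ is the corresponding operator for $P^*$, then
$$\langle Qf,v\rangle=\langle Qf,P^*Q'v\rangle=\langle(I-\Pi')f,Q'v\rangle=\langle f,Q'v\rangle .$$
Thus $Q$ and the identities extend to $\mathcal S'_\omega$. ∎

**Remark.** Let $\mathrm{WF}_\omega(u)$ be the complement in $\mathbb R^n\setminus\{0\}$ of the union of all open cones on which $Vu=O(e^{-\lambda\omega})$ for every $\lambda$ [BJO2]. If (L) and (G) hold only in an open cone $\Gamma$, then
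$$\mathrm{WF}_\omega(Pu)\cap\Gamma=\mathrm{WF}_\omega(u)\cap\Gamma.$$
One inclusion follows from (2.3) and (2.4). The other follows from Proposition 3 with small $\theta$.

## 5. Proof of Theorem C

Put $t=\tau-\tau'$ and $\mathcal D=D_x\cdot D_\xi$. Write $p=a+s$ as above.

**(1)** The relation between symbol and kernel gives $p'=e^{it\mathcal D}p$, and shows that $e^{it\mathcal D}$ preserves $\mathcal S_\omega$. Cauchy's estimates on polydiscs of radius $|\alpha|$ give
$$|\partial^\alpha a(z+iy)|\le C^{|\alpha|+1}e^{C\omega(z)+C|y|}.$$
Consequently,
$$e^{it\mathcal D}a=\sum_{j\ge0}\frac{(it\mathcal D)^ja}{j!}\in\mathcal A.\tag{5.1}$$
To justify the equality, test Taylor's formula in $t$ against $v\in\mathcal S_\omega$. The remainder is at most $\frac{|t|^N}{N!}\sup_{|r|\le|t|}|\langle\mathcal D^Na,e^{-ir\mathcal D}v\rangle|$, which tends to zero.

**(2)** The doubling condition gives $\varepsilon(z)\ge c\langle z\rangle^{-C}$. So terms in $\mathcal S_\omega$ affect neither the hypotheses nor the conclusions. For large $z$ and real $w$ with $|w|\le|z|/2$,
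$$|\partial_ja(z+w)|\le C\varepsilon(z)|a(z)|e^{C\varepsilon(z)|w|}.$$
Since $\varepsilon\ell$ is bounded, Lemma 2 gives $|\partial_ja(z+Z)|\le C\varepsilon(z)|a(z)|e^{C|Z|}$ for all $Z\in\mathbb C^n$. By Cauchy's estimates,
$$|\partial^\alpha a(z)|\le C^{|\alpha|}\varepsilon(z)|a(z)|\qquad(\alpha\neq0).$$
Inserting this into (5.1) and its derivatives proves (2).

**(3)** This part uses the usual calculus. Membership in $\mathrm{HGS}^{m,m_0;\omega}_\rho$ means that $p\in\mathrm{GS}^{m,\omega}_\rho$ and, for large $z$,
$$ce^{m_0\omega}\le|p|\le Ce^{m\omega},\qquad|\partial^\alpha p|\le C^{|\alpha|}|\alpha|!^{r}\langle z\rangle^{-\rho|\alpha|}|p|,\tag{5.2}$$
for some $r>1$ with $\omega(y^{1/\rho})=o(y^{1/r})$ [A, Definition 6.1].

The proofs of [A, Theorems 3.11 and 3.12] show that $p'$ equals, modulo $\mathcal S_\omega$, the function
$$\tilde p=p+\sum_{j\ge1}p_j,\qquad p_j=(1-\Psi(z/A_j))\frac{(it\mathcal D)^jp}{j!},$$
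and that $\tilde p\in\mathrm{GS}^{\tilde m,\omega}_\rho$ for some $\tilde m$. Here $\Psi$ is a cutoff of Gevrey order $r$, equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$. Also $A_j\ge\Lambda_\nu(j)^{1/j}$ for $j_\nu\le j<j_{\nu+1}$, where $(j_\nu)$ is any sufficiently rapidly increasing sequence with $j_1=1$.

Evaluate the supremum defining $\Lambda_\nu(j)$ at $e(Aj^r)^{1/\rho}$. This shows that, for any $A,\nu>0$,
$$(Aj^r)^j\le\Lambda_\nu(j)^\rho\qquad\text{for large }j.\tag{5.3}$$
So we can choose $(j_\nu)$ with $\langle z\rangle^\rho\ge cj^r$ on the support of $p_j$. Let $k=|\alpha|$. Leibniz' rule, (5.2) and $(k+2j)!\le2^{k+2j}k!(2j)^{2j}$ give, for large $z$,
$$|\partial^\alpha p_j|\le\frac{C^{j+k}}{j!}\,k!^r\langle z\rangle^{-\rho k-2\rho}|p|.$$
Summing over $j$ shows that $\tilde p/p\to1$ and that $\tilde p$ satisfies (5.2). By (5.3), $\tilde p$ has order $m$ outside a compact set. On compact sets the order is irrelevant. ∎

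## 6. Proof of Theorem B

Write $\mathrm{Op}=\mathrm{Op}_{1/2}$, $W=W_{1/2}$ and $W\psi=W(\psi,\psi)$. We first find positive symbols with small logarithmic gradient whose operators are not positive. We then turn them into polynomials, and use these as factors of an infinite product.

### 6.1 Models with bounded spectrum

For a large parameter $h$, put $\epsilon=\vartheta_d(h)$ and $B=\epsilon h$.

**Lemma 4.** *There is $C_1=C_1(d)\ge1$ such that, for all large $h$, there are $\psi\in\mathcal S(\mathbb R^d)$ and a real function $f(w)=\int e^{iw\cdot\zeta}d\mu(\zeta)$ on $\mathbb R^n$ with*

- *$\operatorname{supp}\mu\subset\{|\zeta|\le C_1B\}$ and $\|\mu\|\le e^h$;*
- *$f\ge1/2$ and $|\nabla f|\le C_1\epsilon f$;*
- *$\int f\,W\psi\le-1$ and $\int e^{|w|}|W\psi|\le e^h$.*

*Proof for $d=1$.* Here $B=\sqrt{h\log h}$. Let $k=\lceil2\log h\rceil$ and
$$b(\xi)=(2+\cos(2\pi\xi/B))^k,\qquad f=b(\xi)(1+h^{-1}\cos Bx),\qquad\psi=g_{(0,B/2)}-g_{(0,-B/2)}.$$
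The first two assertions follow from $\|\mu\|\le2\cdot3^k$, $k/B=O(\epsilon)$ and $B/h=\epsilon$. With $G=\pi^{-1}e^{-x^2-\xi^2}$,
$$W\psi=G(x,\xi-B/2)+G(x,\xi+B/2)-2\cos(Bx)G(x,\xi).$$
Hence $\int e^{|w|}|W\psi|\le Ce^{B/2}\le e^h$.

We have $|b'|\le b$, $b(\pm B/2)=1$ and $b(0)\ge h^2$. Also
$$\pi^{-1/2}\int(1+h^{-1}\cos Bx)\cos(Bx)e^{-x^2}dx\ge\frac1{2h}.$$
Therefore $\int f\,W\psi\le C-ch\le-1$.

*Proof for $d\ge2$.* Here $B^d=h$. Let
$$u(x)=B^{d/2}g(Bx),\qquad v(x)=B^{-d/2}g(x/B),\qquad H=\operatorname{Re}W(u,v).$$
With $S=B^2+B^{-2}$, a Gaussian integration gives $|W(u,v)(w)|=C_dS^{-d/2}e^{-2|w|^2/S}$. Thus $\|H\|_\infty\le C/h$. The functions $Wu$, $Wv$ and $H$ are all $O(e^{-|w|^2/B^2})$. Since $B^2\le h$,
$$\int e^{|w|}|W(u\pm v)|\le CB^ne^{B^2/2}\le e^h.$$

Moyal's identity gives
$$\|H\|_{L^2}^2=\tfrac12(2\pi)^{-d}(1+\langle u,v\rangle^2)\ge2c_0,\qquad c_0=\tfrac14(2\pi)^{-d}.$$
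Each first derivative of $W(u,v)$ is a combination of two Wigner transforms in which $u$ or $v$ is differentiated or multiplied by a coordinate. So Moyal's identity also gives $\|\nabla H\|_{L^2}\le CB$.

Fix an even $\chi\in C_c^\infty(\mathbb R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathbb B(0,A)$. Put $r=\chi(D/B)H$. If $A=A(d)$ is large, then
$$\int rH\ge\|H\|_{L^2}^2-(AB)^{-2}\|\nabla H\|_{L^2}^2\ge c_0.$$
Moreover, $\|r\|_\infty\le C/h$, $\|\nabla r\|_\infty\le CB/h=C\epsilon$ and $\|\hat r\|_{L^1}\le Ch$.

Since $W(u+v)-W(u-v)=4H$, one of the functions $\psi=u\pm v$ has $|\int r\,W\psi|\ge2c_0$. Also $\int W\psi=\|\psi\|_{L^2}^2\le4$. Take $f=1\pm5r/(2c_0)$ with the appropriate sign. ∎

### 6.2 Polynomial models

Call a polynomial *admissible* if it is positive on $\mathbb R^n$ and its leading homogeneous part is a positive multiple of $|w|^{2k}$, $k\ge0$.

**Lemma 5.** *For large $h$ there is an admissible polynomial $q$ of degree $2M$, with $e^{4C_1h}\le M\le e^{5C_1h}$, such that*
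$$|\nabla\log q(w)|\le C\min(\epsilon,M/|w|),\tag{6.1}$$
$$\int q\,W\psi\le-\tfrac12,\qquad\int e^{|w|/2}q\,|W\psi|\le M.\tag{6.2}$$

*Proof.* Let $\mathcal L(s)=\log\frac{1+s}{1-s}$ for $|s|<1$. Define polynomials $P_k$ of degree $k$ by
$$e^{ix\mathcal L(s)}=\sum_{k\ge0}P_k(x)s^k.$$
We have $|\operatorname{Im}\mathcal L|<\pi/2$, and $\mathcal L$ belongs to the Hardy space $H^2$. Apply Cauchy's formula, first with radius tending to $1$ and then with radius $1/(2+2|x|)$. For real $x$ this gives
$$|P_k(x)|+|P_k'(x)|\le C\min\big(e^{\pi|x|/2},(2+2|x|)^k\big).\tag{6.3}$$
Since $\mathcal L(\tanh(b/2))=b$ for real $b$,
$$f(w)=\sum_{\alpha\in\mathbb N_0^n}c_\alpha\prod_jP_{\alpha_j}(\epsilon w_j),\qquad c_\alpha=\int\prod_j\Big(\tanh\frac{\zeta_j}{2\epsilon}\Big)^{\alpha_j}d\mu(\zeta).$$

Let $N$ be the least even integer with $N\ge e^{2C_1h}$. On the support of $\mu$ we have $|\zeta_j|/\epsilon\le C_1h$. So each hyperbolic tangent has modulus at most $1-N^{-1/2}$, and
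$$|c_\alpha|\le e^he^{-|\alpha|/\sqrt N}.\tag{6.4}$$
Let $f_N$ be the real part of the sum over $|\alpha|\le N$. Put
$$M=N^2,\quad\gamma=e^{-\sqrt N/2},\quad t=2n\epsilon|w|,\quad J(t)=\sum_{k=0}^M\frac{t^{2k}}{(2k)!},\quad q=f_N+\gamma J(t).$$

We have $0\le J'\le\min(2,2M/t)J$. The bound by $2J$ holds because each odd term of the exponential series is at most the sum of its two neighbours. For $t\le M$,
$$J\ge\cosh t-4^{-M}e^{2t}\ge e^t/4.$$
For all $t$, $J\ge t^M/M!\ge(2t/M)^M$.

Let $\Delta=|f_N-f|+\epsilon^{-1}|\nabla(f_N-f)|$. For $t\le M$, (6.3) and (6.4) give
$$\Delta\le N^Ce^{-3\sqrt N/4}e^t\le\gamma J/2.$$
For $t\ge M$, the second bound in (6.3) gives $\Delta\le N^C(2+t)^N\le t^{2N}$. In this range $t^{2N+1}/J\le M^{2N+1}2^{-M}\le\gamma$, so $\Delta\le\gamma J/t$.

It follows that $q\ge f+\gamma J/2$ everywhere. Thus $q$ is admissible and $|\nabla q|\le C\epsilon q$. For $t\le M$ this proves (6.1), since then $\epsilon\le M/|w|$. For $t\ge M$ we also have $\epsilon^{-1}|\nabla f_N|\le t^{2N}\le\gamma J/t$. Hence $|\nabla q|\le(2M+1)\gamma J/|w|$, which completes the proof of (6.1).

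Finally, $|q-f|\le2\gamma J\le2\gamma e^{|w|/2}$ and $f\le e^h$. Since $\gamma e^h\to0$, Lemma 4 gives (6.2). ∎

### 6.3 Moving the models to infinity

For large $R$ take $h=\beta\log\omega(R)$, where $\beta>0$ is a small constant. Choose $z_R$ with $|z_R|=R$, and put
$$Q_R(z)=q(z-z_R)/q(-z_R).$$

**Lemma 6.** *If $\beta$ is small enough, the following hold as $R\to\infty$, with $o(1)$ uniform in $z$.*

1. *$|\log Q_R|\le o(1)(1+\omega)$ on $\mathbb R^n$.*
2. *$\sup_{\mathbb C^n}e^{-\omega/2}|Q_R-1|\to0$.*
3. *$|\nabla\log Q_R|\le\big(o(1)+C_2\mathbf 1_{\{R/2\le|z|\le3R/2\}}\big)\eta$ on $\mathbb R^n$, with $C_2$ independent of $R$.*
4. *For each fixed admissible $p_0$ and all large $R$, there is $v\in\mathcal S$ with $\langle\mathrm{Op}(p_0Q_R)v,v\rangle<0$.*

*Proof.* We have $M\to\infty$ and $M\le\omega(R)^{5C_1\beta}$. Choose $\beta$ so small that $M\le R^{1/4}$. By convexity of $\varphi$, the function $\omega(t)/\log t$ is nondecreasing. For $t\ge R/M^2$, the doubling property and the hypothesis of Theorem B give
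$$\frac{\omega(t)}{\log t}\ge\frac{\omega(R/M^2)}{\log R}\ge cM^{-C}\omega(R)^{\delta_0/(1+\delta_0)}.$$
Here $C$ depends only on $\omega$. After decreasing $\beta$, we obtain
$$\sup_{t\ge R/M^2}\frac{M\log t}{\omega(t)}\longrightarrow0.\tag{6.5}$$

(1) By (6.1), $|\log Q_R(z)|\le CM|z|/R$ for $|z|\le R/2$. This is $O(1/M)$ for $|z|\le R/M^2$. For $|z|\ge R/M^2\ge\sqrt R$, (6.1) gives
$$|\log Q_R(z)|\le CM\log(R+|z|)\le CM\log|z|,$$
and (6.5) applies.

(2) The first estimate in (1) shows that $|Q_R|\le C$ on $[-R/M,R/M]^n$. The Bernstein–Walsh inequality says that a polynomial of degree $k$ bounded by $1$ on $[-1,1]$ is bounded by $(1+2|Z|)^k$ on $\mathbb C$. Applying it in each variable gives
$$|Q_R(Z)|\le C(1+2M|Z|/R)^{2nM}.$$
This is bounded for $|Z|\le R/M^2$. By (6.5), it is at most $Ce^{\omega(Z)/4}$ elsewhere. By (1) and Vitali's theorem, $Q_R\to1$ locally uniformly on $\mathbb C^n$. This proves (2).

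(3) For $|z-z_R|\le R/2$, use (6.1) and $\vartheta_d(h)\le C\eta(z)$. Elsewhere $|z-z_R|\ge(R+|z|)/5$, so
$$|\nabla\log Q_R|\le C(R+|z|)^{-3/4}=o(1)\eta(z).$$

(4) We have $|p_0(z_R+w)/p_0(z_R)-1|\le CR^{-1}e^{|w|/2}$. By (6.2),
$$\int\frac{p_0(z_R+w)}{p_0(z_R)}\,q(w)W\psi(w)\,dw\le-\frac12+\frac{CM}R<0 .$$
Take for $v$ the phase-space translate of $\psi$ by $z_R$. ∎

### 6.4 The counterexample

Let $\mathcal X$ be the Banach space of entire functions with norm $\sup_{\mathbb C^n}e^{-\omega}|F|$. Then $\mathcal X\subset\mathcal A$, and (2.3) is uniform on the unit ball of $\mathcal X$. Hence, for fixed $u\in\mathcal S_\omega$, the map $F\mapsto\mathrm{Op}(F)u$ is continuous from $\mathcal X$ to $\mathcal S_\omega$.

Also, $\mathcal X\subset\mathrm{GS}^{m,\omega}_\rho$ for some $m$ and all $\rho$. Indeed, for $k=|\alpha|$, Cauchy's estimate with radius $\langle z\rangle+k$ gives
$$|\partial^\alpha F(z)|\le C^{k+1}\Big(\frac k{\langle z\rangle+k}\Big)^ke^{m\omega(z)}\le C^{k+1}\Big(\frac k{\langle z\rangle}\Big)^{\rho k}e^{m\omega(z)},$$
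and (2.1) applies.

Admissible polynomials satisfy the hypotheses of Theorem A. Those of positive degree are globally elliptic. Their Weyl operators are essentially self-adjoint on $\mathcal S$, bounded below, and have discrete spectrum [S, §26].

Starting from $p_0=1$ and $R_0=1$, we construct admissible polynomials $p_j$, radii $R_j\ge4R_{j-1}$, and $L^2$-unit vectors $u_j\in\mathcal S_\omega$ such that:

- (a) $\mathrm{Op}(p_j)\ge c_j$ on $\mathcal S$, for some $c_j>0$;
- (b) $\|p_j-p_{j-1}\|_{\mathcal X}\le2^{-j}$, and $\|\mathrm{Op}(p_j-p_{j-1})u_i\|_{(i)}\le2^{-j}$ for $1\le i<j$;
- (c) $|\log(p_j/p_{j-1})|\le2^{-j}(1+\omega)$;
- (d) $|\nabla\log p_j|\le|\nabla\log p_{j-1}|+\big(2^{-j}+C_2\mathbf 1_{\{R_j/2\le|z|\le3R_j/2\}}\big)\eta$;
- (e) $\|\mathrm{Op}(p_j)u_j\|_{(j)}\le2^{-j}$, and $|\langle u_j,u_i\rangle|\le1/2$ for $1\le i<j$.

Suppose that $p_{j-1}$ has been constructed. For $0\le s\le1$ let
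$$p_{R,s}=p_{j-1}(1-s+sQ_R),\qquad e(s)=\inf\{\langle\mathrm{Op}(p_{R,s})v,v\rangle:\ v\in\mathcal S,\ \|v\|_{L^2}=1\}.$$
The function $e$ is finite and concave on $[0,1]$. Since $e(0)>0$, it is positive near $0$. For large $R$ it is negative near $1$, by Lemma 6(4). So $e(s_R)=0$ for some $s_R\in(0,1)$.

Put $\tilde p_R=p_{R,s_R}$. Then $\mathrm{Op}(\tilde p_R)\ge0$, and its kernel contains a unit vector $v_R$. By Theorem A, $v_R\in\mathcal S_\omega$.

By Lemma 6(2), $\tilde p_R\to p_{j-1}$ in $\mathcal X$ as $R\to\infty$. Hence any weak $L^2$ limit point $v$ of $(v_R)$ satisfies $\mathrm{Op}(p_{j-1})v=0$. Theorem A gives $v\in\mathcal S_\omega$, and then (a) gives $v=0$. Thus $v_R\rightharpoonup0$.

We also have
$$|\log(1-s+sQ_R)|\le|\log Q_R|,\qquad|\nabla\log(1-s+sQ_R)|\le|\nabla\log Q_R|.$$
Choose $R_j$ large and then $c_j>0$ small. Set $p_j=\tilde p_{R_j}+c_j$ and $u_j=v_{R_j}$. Then $\mathrm{Op}(p_j)\ge c_j$ and $\mathrm{Op}(p_j)u_j=c_ju_j$. Adding $c_j$ does not increase the logarithmic gradient, and it changes the logarithm by at most $c_j/\inf\tilde p_{R_j}$. So (a)–(e) follow from Lemma 6 and $v_R\rightharpoonup0$.

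Let $p=\lim p_j\in\mathcal X$ and $P=\mathrm{Op}(p)$. By (c), $p\ge e^{-1-\omega}$. The annuli in (d) are disjoint, so $|\nabla p|\le(1+C_2)\eta p$. By (b) and (e), $\|Pu_j\|_{(j)}\le2^{1-j}$. Hence $Pu_j\to0$ in $\mathcal S_\omega$.

Suppose that $P$ were $\omega$-regular. The space $\{u\in L^2:Pu\in\mathcal S_\omega\}$ is a Fréchet space in its graph topology, and it would equal $\mathcal S_\omega$. By the open mapping theorem the two topologies would agree. Then $(u_j)$ would be bounded in $\mathcal S_\omega$, and so it would have a convergent subsequence. But (e) gives $\|u_i-u_j\|_{L^2}\ge1$ for $i\neq j$. This contradiction proves Theorem B. ∎

## 7. A regular operator outside the earlier theorems

Take instead the factors
$$Q_R(z)=\frac{(\log R)^2+|z-z_R|^2}{(\log R)^2+R^2}.$$
They tend to $1$ coefficientwise, and
$$|\nabla\log Q_R|\le\min\big(1/\log R,\ 2/|z-z_R|\big).$$
Since $\log t=o(\omega(t))$, they satisfy assertions (1) and (2) of Lemma 6. They satisfy assertion (3) with $1/\log(2+|z|)$ in place of $\eta$.

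So, for sufficiently sparse radii $R_j$, the product $p=\prod_jQ_{R_j}$ belongs to $\mathcal X$, satisfies (L), and has
$$|\nabla\log p|\le C/\log(2+|z|)=o(\eta).$$
By Theorem A, all its quantizations are $\omega$-regular and Fredholm.

On the sphere $|z-z_{R_j}|=\log R_j$, the $j$-th factor has logarithmic gradient of length exactly $1/\log R_j$. The other factors contribute $o(1/\log R_j)$. Thus $|\nabla p|/p$ is not $O(\langle z\rangle^{-\rho})$ for any $\rho>0$, and $p$ is not hypoelliptic in the sense of [A], [CPP] or [PPV].

## References

[A] V. Asensio, *Quantizations and global hypoellipticity for pseudodifferential operators of infinite order in classes of ultradifferentiable functions*, arXiv:2104.09198.

[ABJO] V. Asensio, C. Boiti, D. Jornet, A. Oliaro, *Global wave front sets in ultradifferentiable classes*, Results Math. 77 (2022), Paper 65.

[AJ] V. Asensio, D. Jornet, *Global pseudodifferential operators of infinite order in classes of ultradifferentiable functions*, RACSAM 113 (2019).

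[BK] P. Bizeul, B. Klartag, *Polynomial approximation in $L^2$ of the double exponential via complex analysis*, arXiv:2502.07448.

[BJO1] C. Boiti, D. Jornet, A. Oliaro, *Real Paley–Wiener theorems in spaces of ultradifferentiable functions*, arXiv:1902.02745.

[BJO2] C. Boiti, D. Jornet, A. Oliaro, *The Gabor wave front set in spaces of ultradifferentiable functions*, arXiv:1706.08413.

[BMT] R. W. Braun, R. Meise, B. A. Taylor, *Ultradifferentiable functions and Fourier analysis*, Results Math. 17 (1990), 206–237.

[CPP] M. Cappiello, S. Pilipović, B. Prangoski, *Parametrices and hypoellipticity for pseudodifferential operators on spaces of tempered ultradistributions*, arXiv:1405.1942.

[G] K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006), 703–724.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[K] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

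[Lu] D. S. Lubinsky, *A survey of weighted approximation for exponential weights*, arXiv:math/0701099.

[M] A. Martinez, *An Introduction to Semiclassical and Microlocal Analysis*, Springer, 2002.

[PPV] S. Pilipović, B. Prangoski, J. Vindas, *Infinite order ΨDOs: composition with entire functions, new Shubin–Sobolev spaces, and index theorem*, arXiv:1711.05628.

[S] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
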